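# Interference vs. Randomisation: Optimal Entropy Measurements for Fermionic Atoms with a Quantum Gas Microscope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polynomial factors, how many copies of an arbitrary state of $M$ fermionic modes are needed to measure its order-two Rényi entropy with tunnelling and occupation read-out alone. For entropies up to $S$ and fixed accuracy this number is $\min\{e^{2S},2^{M/2}e^{S}\}$. The first term is the cost of the two-copy protocol of Pichler, Bonnes, Daley, Läuchli and Zoller. We attain the second with a number-conserving protocol that acts on one copy at a time. It needs exponentially fewer runs above half of the maximal entropy density, and reduces the worst-case cost from $4^M$ to $O(M^{1/4}2^{3M/2})$. We then prove a matching lower bound for all free-fermion protocols, including those that interfere arbitrarily many copies and use ancillas, pairing and feed-forward.

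## 1. Introduction

Quantum gas microscopes record the occupation of every site of an optical lattice in a single shot [1]. Combined with tunnelling between two copies of a system, they give access to the purity $P=\mathrm{Tr}\rho^2$ and the Rényi entropy $S_2=-\ln P$. This was proposed for bosons in [2] and realised in [3]. Pichler *et al* [4] found the protocol for fermions, and Cornfeld, Sela and Goldstein [5] extended it to higher orders. The state may be strongly correlated, but the measurement itself uses only single-particle operations. The price, identified in [4] as the main limitation, is a number of runs of order $e^{2S_2}$. In a Hilbert space of dimension $d$ this can reach $d^2$.

Better scalings are known if the measurement may use interactions. Measuring the average of all transpositions of the copies costs $O(e^{S_2})$ copies [6], and the worst-case value $d$ is optimal [7]. One can also count collisions in random many-body bases [8], generated for example by disordered Hubbard dynamics [9]. Lee and Wadhwa [10] showed that the worst-case cost of unrestricted single-copy measurements is of order $d^{3/2}$ at fixed accuracy, with the lower bound coming from [11]. Measurements on a bounded number of copies are studied in [12]. Random *single-particle* bases are much simpler to produce, but they do not form many-body unitary designs. They have been analysed for correlation functions and overlaps, which are linear in the state [13–15].

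Below we ask what the best protocol is when the measurement is free of interactions. We first show that random single-particle bases already reach the exponent $d^{3/2}$. We then show that this protocol and that of [4] together are optimal at every entropy. To our knowledge both results are new. The second does not follow from bounds for few-copy measurements, since an interferometer can couple all copies at once. Moreover, free-fermion operations with feed-forward become universal when supplied with suitable non-Gaussian states [16], and the unknown state need not be Gaussian.

## 2. Measurement Protocol for Rényi Entropies without Interactions

We consider the state $\rho$ of a lattice region with $M$ modes, counting sites and spin. As in [4], $\rho$ commutes with the particle number and is otherwise arbitrary. Thus $\rho=\bigoplus_n\rho_n$, where the $n$-particle sector has dimension $D_n=\binom Mn$. We set $D=D_{\lfloor M/2\rfloor}$, so that $2^M/(M+1)\le D\le 2^M/\sqrt M$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

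A *free protocol* receives $N$ copies of $\rho$. It may add modes in Fock states, evolve all modes jointly under any quadratic Hamiltonian, detect the occupation of any single mode, and discard modes. Every step may depend on random numbers and on earlier outcomes. We write $L$ for the maximal number of single-mode detections and put $\ell=M+\ln(NL)$.

A protocol *measures entropies up to $S$ with accuracy $\epsilon$* if, for every $\rho$ with $S_2(\rho)\le S$, its output is within $\epsilon$ of $S_2(\rho)$ with probability at least $2/3$. Throughout, $M\ge8$, $2\le S\le M\ln2$ and $0<\epsilon\le1/2$. The protocol of [4] is free and uses $O(e^{2S}/\epsilon^2)$ copies.

**Result 1.** *The free protocol of Section 2.1 measures entropies up to $S$ with accuracy $\epsilon$ using*
$$N=O\big(M^{1/4}\,2^{M/2}e^{S}/\epsilon^2\big).\tag{1}$$

**Result 2.** *There is an absolute constant $C$ such that every free protocol for this task has*
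$$N\ \ge\ \ell^{-C}\min\big\{e^{2S}/\epsilon^2,\ 2^{M/2}e^{S}/\epsilon\big\}.\tag{2}$$

The factor $\ell^C$ is polynomial in $M$ even for exponentially many copies and detections. At fixed accuracy, the optimal cost is therefore $\min\{e^{2S},2^{M/2}e^S\}$ up to polynomial factors.

We give the recipe in Section 2.1 and justify it in Sections 2.2 and 2.3. Result 2 is proved in Section 3. The supporting lemmas are proved in the appendices.

### 2.1. Experimental Protocol

One setting of the experiment consists of three steps.

(i) Draw a Haar-random rotation of the $M$ orbitals of the region, and let $U$ be its action on Fock space. It can be realised by $O(M)$ layers of phase shifts and beam splitters between neighbouring modes [17], that is, by tunnelling and spin rotations.

(ii) Prepare the state, turn off the interactions, apply $U$, and record the set $x$ of occupied modes. Repeat this $N_s=\lceil\sqrt{MD}\,e^S\rceil$ times with the *same* $U$.

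(iii) Assign to each pair of snapshots the value $\kappa$ in Table 1, and compute
$$\hat P_U=\frac1{N_s(N_s-1)}\sum_{a\ne b}\kappa(x_a,x_b).\tag{3}$$

| Atom numbers in $x$ and $y$ | Modes occupied in $x$ but not in $y$ | $\kappa(x,y)$ |
|---|---|---|
| both equal to $n$ | $t$ | $(-1)^t\binom Mn\big/\binom Mt$ |
| different | any | $0$ |

*Table 1. Value assigned to a pair of snapshots.*

Finally, average $\hat P_U$ over $N_U=O(\epsilon^{-2})$ independent settings and take minus the logarithm.

The entries of Table 1 are those of Low's estimation matrix for number-conserving shadows [14]. The gain comes from reusing each $U$ exponentially often. This requires control of a fourth moment over $U$, which is the new part of the analysis.

### 2.2. Justification of the Measurement Protocol

For number-conserving operators $Y$ on $m$ modes, define
$$\mathcal LY=\sum_ic_iYc_i^\dagger,\qquad \mathcal RY=\sum_ic_i^\dagger Yc_i .$$
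These maps are adjoint to each other. The anticommutation relations give $[\mathcal L,\mathcal R]=m-2n$ in the $n$-particle sector, so they generate an angular momentum algebra.

An operator in this sector therefore splits orthogonally into *levels*, $Y=\sum_jY_j$ with $0\le j\le\min(n,m-n)$. Here $Y_j=\mathcal R^{n-j}H_j$, where $H_j$ lies in the $j$-particle sector and $\mathcal LH_j=0$. On such $H_j$, the map $\mathcal R^{n-j}$ is a multiple of an isometry.

Conjugation by $U$ commutes with $\mathcal L$ and $\mathcal R$. So does taking the diagonal part in the Fock basis, since this is an average over phase rotations. Both operations preserve the levels. Define
$$X(Y)=\sum_x|\langle x|UYU^\dagger|x\rangle|^2,\qquad Z_m(Y)=\sum_j\|Y_j\|_2^2\Big/\binom{m+1}j .$$

**Lemma 1.** *(a) The matrix $\kappa$ acts on diagonal operators of level $j$ as multiplication by $\binom{M+1}j$.*

*(b) For every $m$ and every $Y$ in a fixed sector,*
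$$\mathbb E\,X(Y)=Z_m(Y),\qquad \mathbb E\,X(Y)^2\le K^2Z_m(Y)^2,\qquad K^2=\prod_{i\ge2}\Big(1+\frac{80}{i^2}\Big)<\infty .\tag{4}$$

Part (a) and the mean in (b) are equivalent to results of [14]. Appendix A proves the whole lemma.

Let $p(x)=\langle x|U\rho U^\dagger|x\rangle$, and let $p_n$ be its restriction to sector $n$. For fixed $U$, the mean of (3) is $f=\sum_nf_n$, where
$$f_n=\langle p_n,\kappa p_n\rangle=\sum_j\binom{M+1}jX(\rho_{n,j}).$$
Lemma 1 and Minkowski's inequality give
$$\mathbb Ef=P,\qquad (\mathbb Ef_n^2)^{1/2}\le K\,\mathrm{Tr}\rho_n^2,\qquad(\mathbb Ef^2)^{1/2}\le KP.\tag{5}$$
The estimator is thus unbiased, and the relative fluctuation of $f$ between settings is bounded independently of the system size.

### 2.3. Number of Measurements

Two pairs of snapshots in (3) share zero, one or two members. Hence
$$\mathbb E[\hat P_U^2\,|\,U]\le f^2+\frac4{N_s}\sum_xp(x)\,(\kappa p)(x)^2+\frac4{N_s^2}\sum_{x,y}p(x)p(y)\kappa(x,y)^2.\tag{6}$$

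We first bound the collision probability. The vectors $U|x\rangle\otimes U|x\rangle$ with $|x|=n$ lie in the irreducible representation of $\mathrm U(M)$ whose Young diagram has two columns of length $n$. Its dimension is
$$\frac{D_n^2(M+1)}{(n+1)(M+1-n)}\ge \frac{D_n^2}M .$$
By Schur's lemma their projectors average to the normalised projector on this representation. Therefore
$$\mathbb E\|p_n\|_2^2\le M(\mathrm{Tr}\rho_n)^2/D_n.\tag{7}$$

By Lemma 1(a), $0\le\kappa\le2D_n$ as a matrix on sector $n$. The contribution of this sector to the first sum in (6) is at most
$$\|p_n\|_2\,\|\kappa p_n\|_2^2\le2D_n\|p_n\|_2\,f_n .$$
By Cauchy–Schwarz, (5) and (7), that sum has mean at most $2K\sqrt{MD}\,P$.

The symmetric matrix with entries $\kappa(x,y)^2$ has row sums
$$D_n^2\sum_t\binom nt\binom{M-n}t\Big/\binom Mt^2\le D_n^2\sum_t\Big(\frac{n(M-n)}{M^2}\Big)^t\le\frac43D_n^2 .$$
This bounds its norm, so by (7) the second sum in (6) has mean at most $\frac43MD$.

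Since $P\ge e^{-S}$, we obtain
$$\mathbb E\hat P_U^2\le\big(KP+4\sqrt{MD}/N_s\big)^2\le(K+4)^2P^2 .$$
Take $N_U=\lceil12(K+4)^2/\epsilon^2\rceil$. By Chebyshev's inequality, the average has relative error at most $\epsilon/2$ with probability at least $2/3$. The entropy then has error at most $\epsilon$, and $N=N_UN_s$ satisfies (1). This proves Result 1.

## 3. Lower Bound for All Free Protocols

Each outcome of a free protocol is described by a Gaussian state of all the copies. In such a state, one copy can be strongly correlated with only a few others. This monogamy also underlies the Gaussian de Finetti bounds of [18]. We hide the signal in a random subset of the copies. On this subset the measurement breaks into small clusters, and we show that small clusters offer little advantage.

### 3.1. Test States and Clustered Measurements

Let $\tau=\mathbb 1/2^M$. Let $\tau_D$ be the maximally mixed state of the sector $n=\lfloor M/2\rfloor$, and put $\nu=D/2^M$. Draw independent Haar-random pure states $\psi_1,\dots,\psi_r$ in this sector, written as projectors, and define
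$$\sigma=\tau+\frac\nu{2r}\sum_{i=1}^r(\psi_i-\tau_D).\tag{8}$$
This is a state because $\tau\ge\nu\tau_D$.

All inputs below are products of parity-even states. We can therefore average each measurement effect over conjugation by the parity of each copy, and treat the copies as ordinary tensor factors.

Call a measurement *$k$-clustered* if each of its effects is a product of positive operators over a partition of the copies into clusters of size at most $k$. The partition may depend on the outcome.

**Lemma 2.** *Let $k\ge2$ and $F=(N+N^2/D)^{1/2}$. For any $k$-clustered measurement on $N'\le N$ copies, the outcome distributions for $\tau^{\otimes N'}$ and $\mathbb E\,\sigma^{\otimes N'}$ have total variation distance at most $k^cF/r$. Here $c$ is an absolute constant.*

The proof is in Appendix B.

### 3.2. Reduction to Small Clusters

We use the following standard facts [19]. A Gaussian state is determined through Wick's theorem by the covariance matrix $\Gamma$ of its Majorana operators. Every real antisymmetric matrix with $\|\Gamma\|\le1$ occurs, and marginals correspond to principal submatrices. Non-negative multiples of Gaussian states are preserved by quadratic evolution, by projection on the occupation of a mode, and by partial expectation in a Fock state.

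Fix the random numbers of a free protocol. In the Heisenberg picture these facts show that the effect of every partial record of outcomes is a multiple of a Gaussian state on the $N$ copies.

With a sufficiently large absolute constant $C_0$, set
$$k=\lceil C_0\ell\rceil,\quad\lambda=\frac1{4M},\quad\theta=\frac1{2k^2M^2},\quad\beta=\frac{\lambda\theta}{20k},\quad\eta=\frac{\beta^4}{16M^2}.\tag{9}$$
Let $\mathcal N$ mix each mode with a maximally mixed mode on a beam splitter of reflectivity $\lambda$. This channel multiplies a product of $2i$ distinct Majorana operators by $(1-\lambda)^i$. It is self-adjoint, fixes $\tau$, and respects the number superselection rule.

For a set $J$ of copies, let $\Gamma_J$ be the corresponding principal submatrix. We call $\Gamma$ *good for $J$* if $J$ can be partitioned into clusters of size at most $k$ such that the part of $\Gamma_J$ between different clusters has norm at most $\lambda\theta$.

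**Lemma 3.** *Let $J$ contain each copy independently with probability $\eta$. Any fixed covariance matrix is good for $J$ except with probability at most $1/(200L)$.*

**Lemma 4.** *Let $\phi$ be a Gaussian state whose covariance matrix is good for $J$, and let $\phi_J$ be its marginal. There is a mixture $\phi'$ of products over clusters of size at most $k$ such that, for all even states $\sigma_a$,*
$$\mathrm{Tr}\Big[\phi_J\bigotimes_{a\in J}\mathcal N(\sigma_a)\Big]=\mathrm{Tr}\Big[\phi'\bigotimes_{a\in J}\sigma_a\Big].$$

Both are proved in Appendix C. We use them to compare the inputs $\tau^{\otimes N}$ and $\mathbb E\,\tilde\sigma^{\otimes N}$, where
$$\tilde\sigma=(1-\eta)\tau+\eta\,\mathcal N(\sigma).$$
The second input can be produced by drawing $J$ as in Lemma 3, placing $\mathcal N(\sigma)$ on $J$ and placing $\tau$ elsewhere. The first is produced in the same way with $\sigma$ replaced by $\tau$.

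An adaptive protocol might learn $J$, so Lemma 3 cannot be applied directly to the second input. We therefore define, for each $J$, a *stopped* protocol. Just before each detection, it aborts if either possible outcome would give an effect whose covariance matrix is not good for $J$.

The initial effect has $\Gamma=0$, so all final effects of the stopped protocol are good, including those of aborted runs. By Lemma 4, its action on the states placed on $J$ before $\mathcal N$ is a coarse-graining of a $k$-clustered measurement. By Lemma 2, its outcome distributions for the two inputs differ by at most $k^cF/r$, for every $J$.

For the input $\tau^{\otimes N}$, the record of the original protocol is independent of $J$. At most $2L$ covariance matrices are tested along a record. By Lemma 3, the probability to abort is at most $1/100$.

For any event $\mathcal A$ of the original protocol, it follows that
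$$\Pr\nolimits_{\tilde\sigma}(\mathcal A)\ \ge\ \Pr\nolimits_{\tilde\sigma}(\mathcal A,\text{ no abort})\ \ge\ \Pr\nolimits_\tau(\mathcal A)-\frac1{100}-\frac{k^cF}r .\tag{10}$$
Averaging over the random numbers extends (10) to every free protocol.

### 3.3. From Discrimination to Entropy

Let $\Omega$ be the vacuum state and let $\omega=e^{-S/2}<1/2$. Replacing each copy by $\Omega$ with probability $\omega$ is a free operation. It turns the two inputs into copies of
$$\rho^{(0)}=\omega\Omega+(1-\omega)\tau,\qquad\rho^{(1)}=\rho^{(0)}+(1-\omega)\eta\,\mathcal N(\sigma-\tau).$$
The purity of the first is $P_0=\omega^2+(1-\omega^2)2^{-M}$, which lies in $[e^{-S},2e^{-S}]$.

The operator $\mathcal N(\rho^{(0)})$ is a function of the particle number, while $\sigma-\tau$ is traceless and supported in one sector. The cross term in the purity $P_1$ of $\rho^{(1)}$ therefore vanishes. Using $(1-\lambda)^{2M}\ge1/2$, we get
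$$P_1-P_0=(1-\omega)^2\eta^2\|\mathcal N(\sigma-\tau)\|_2^2\ge\frac{\eta^2\nu^2}{32r^2}\Big\|\sum_i(\psi_i-\tau_D)\Big\|_2^2 .$$
In particular, both states have entropy at most $S$.

The overlaps $\mathrm{Tr}\,\psi_i\psi_j$ with $i<j$ are uncorrelated, with mean $1/D$ and variance at most $1/D^2$. The last squared norm thus has mean $r(1-1/D)$ and variance at most $2r^2/D^2$. Since $D\ge70$, it exceeds $r/2$ with probability at least $99/100$.

Now choose
$$r=\big\lfloor\eta^2\nu^2e^S/(512\,\epsilon)\big\rfloor .$$
If $r=0$, then $e^S/\epsilon\le\ell^{O(1)}$, and (2) follows from $N\ge1$. Otherwise $P_1\ge(1+4\epsilon)P_0$ with probability at least $99/100$, and in that case the two entropies differ by more than $2\epsilon$.

Let $\mathcal A$ be the event that the output is within $\epsilon$ of $-\ln P_0$. Its probability is at least $2/3$ for the first input and at most $1/3+1/100$ for the second. Equation (10) gives $F\ge r/(4k^c)$, and hence
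$$N\ge\min\Big\{\frac{r^2}{32k^{2c}},\ \frac{r\sqrt D}{6k^c}\Big\}.$$
Since $k$, $1/\eta$ and $1/\nu$ are bounded by fixed powers of $\ell$, this proves Result 2.

## 4. Measurement Cost for the Fermi–Hubbard Model

### 4.1. Finite Temperature

A region of $\mathcal V$ sites has $M=2\mathcal V$ modes. The two protocols therefore cross at an entropy of $\ln2$ per site, which is the spin entropy of a paramagnetic Mott insulator.

As an example, take the grand-canonical state at half filling in the atomic limit, with on-site repulsion $U_0$ and temperature $T$. With $z=e^{-U_0/2T}$, the purity per site is $(1+z^2)/[2(1+z)^2]$. Up to a polynomial prefactor, the protocol of Section 2.1 saves a factor
$$\big[(1+z)^2/(1+z^2)\big]^{\mathcal V}$$
over two-copy interference. This grows exponentially with $\mathcal V$ at every $T>0$. At infinite temperature the cost falls from $16^{\mathcal V}$ to $O(\mathcal V^{1/4}8^{\mathcal V})$.

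### 4.2. Limitations

Our results fix the exponential scaling for ideal operations. The constant $K$ and the exponent $C$ are large and have not been optimised, so the bounds do not locate the crossover for small systems. At high entropy, (1) and (2) also differ by a factor $1/\epsilon$.

Result 2 concerns protocols that work for every state of the region and have access to that region only. Prior knowledge, such as a finite correlation length, can reduce the cost greatly [20].

## 5. Discussion

We have found the optimal exponential cost of measuring $S_2$ with single-particle operations and a quantum gas microscope. Below half of the maximal entropy, the double-well beam splitter of [4] is optimal up to polynomial factors, and neither larger interferometers nor feed-forward change this. Above half of the maximal entropy, repeated snapshots in a fixed number of random orbital bases do better and are optimal in the same sense.

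Unrestricted measurements need only $O(e^S)$ copies [6]. For any fixed positive entropy density, interactions during the measurement therefore give an exponential advantage over all free protocols. The corresponding questions for higher Rényi orders and for bosons are left open.

## Appendix A. Details on the Proof of the Measurement Protocol

**Proof of Lemma 1(a).** On diagonal operators, $(\mathcal Rh)(x)=\sum_{i\in x}h(x\setminus i)$. Let $|x|=n+1$, $|y|=n$ and $t=|y\setminus x|$. Then
$$(\kappa\mathcal R)(x,y)=(-1)^tD_{n+1}\Bigg[\frac{t+1}{\binom Mt}-\frac{M-n-t-1}{\binom M{t+1}}\Bigg],$$
$$(\mathcal R\kappa)(x,y)=(-1)^tD_n\Bigg[\frac{t+1}{\binom Mt}-\frac{n-t}{\binom M{t+1}}\Bigg].$$
Both equal $(-1)^t(M-n)D_n/\binom M{t+1}$. It thus suffices to consider $h$ in sector $j$ with $\mathcal Lh=0$.

For such $h$, we have $\sum_{y\supseteq z}h(y)=0$ whenever $|z|<j$. Inclusion–exclusion gives $\sum_{y:\,y\cap x=z}h(y)=(-1)^{j-|z|}h(x)$ for $z\subseteq x$. The eigenvalue is therefore
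$$\sum_t\binom jt\binom Mj\Big/\binom Mt=\sum_t\binom{M-t}{j-t}=\binom{M+1}j .$$

**Proof of Lemma 1(b).** We prove (4) by induction on $m$, with $K^2$ replaced by $K_m^2=\prod_{i=2}^m(1+80/i^2)$.

Both $X$ and $Z_m$ are additive over levels, and both scale by the same factor under $\mathcal R^{n-j}$. By Minkowski's inequality we may assume that $Y$ lies in sector $j$, with $\mathcal LY=0$ and $\|Y\|_2=1$. The case $j=0$ is trivial and covers $m\le1$. So let $1\le j\le m/2$.

*Removing one orbital.* Condition on the first measured orbital $e$, a uniform unit vector in $\mathbb C^m$. Let $Y^0$ be the block of $Y$ in which $e$ is empty, and let $Y^1=c_eYc_e^\dagger$. Both act on the other $m-1$ modes, and $X(Y)=X(Y^0)+X(Y^1)$. By induction,
$$\mathbb E[X|e]=Z':=Z_{m-1}(Y^0)+Z_{m-1}(Y^1),\qquad\mathbb E[X^2|e]\le K_{m-1}^2Z'^2.\tag{A.1}$$

On the remaining modes, $\mathcal LY=0$ implies $\mathcal LY^1=0$ and $\mathcal LY^0=-Y^1$. The commutator gives $\mathcal L\mathcal RY^1=\mu Y^1$ with $\mu=m-2j+1$. Thus $Y^1$ has level $j-1$, the operator $Y^0+\mathcal RY^1/\mu$ has level $j$ or vanishes, and $\|\mathcal RY^1/\mu\|_2^2=\|Y^1\|_2^2/\mu$. Consequently
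$$Z'=\frac{\|Y^0\|_2^2-\|Y^1\|_2^2/\mu}{\binom mj}+\frac{(1+1/\mu)\|Y^1\|_2^2}{\binom m{j-1}} .$$

Put $a(e)=\|c_eY\|_2^2+\|Yc_e^\dagger\|_2^2$ and $b(e)=\|Y^1\|_2^2$. Then $\|Y^0\|_2^2=1-a+b$, and
$$\binom mjZ'=1-a+\frac{m+2}j\,b.\tag{A.2}$$

*Cancellation of the leading fluctuation.* The polynomial $b=\mathrm{Tr}(c_eY^\dagger c_e^\dagger c_eYc_e^\dagger)$ has degree two in each of $e$ and $\bar e$. The Laplacian $\Delta=\sum_i\partial_{e_i}\partial_{\bar e_i}$ produces four contractions. Two give the number operator, and the other two vanish because $\mathcal LY=\mathcal LY^\dagger=0$. So $\Delta b=ja$, and similarly $\Delta a=2j$.

Write $b=b_2+|e|^2b_1+|e|^4b_0$, where $b_i$ is harmonic of degree $i$ in each of $e$ and $\bar e$. Applying $\Delta$ once and twice gives
$$ja=(m+2)b_1+2(m+1)|e|^2b_0,\qquad b_0=\frac{j^2}{m(m+1)} .$$
The term $b_1$ cancels in (A.2), leaving
$$\binom{m+1}jZ'=1+\frac{(m+1)(m+2)}{j(m+1-j)}\,b_2(e).\tag{A.3}$$
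Since $\mathbb Eb_2=0$, this proves the formula for the mean.

*The remaining fluctuation.* The coefficient tensor of $b$ has entries $\mathcal T_{pqrs}=\mathrm{Tr}[(c_pYc_q^\dagger)^\dagger c_rYc_s^\dagger]$. That of $b_2$ is its orthogonal projection onto symmetric traceless tensors. In the sphere average of $b_2^2$, only the four pairings without self-contractions survive. Hence
$$\mathbb Eb_2^2\le\frac{4\|\mathcal T\|_2^2}{m(m+1)(m+2)(m+3)} .$$

We use Christiansen's theorem [21]: every normalised state $\Psi$ of $n$ fermions satisfies
$$\sum_{pqrs}|\langle c_pc_q\Psi,c_rc_s\Psi\rangle|^2\le5n^2 .$$
Regard $Y$ as a state of $2j$ fermions on $2m$ modes, with one species for the ket and one for the bra. Each entry of $\mathcal T$ occurs, up to sign, four times in this sum. Thus $\|\mathcal T\|_2^2\le5j^2$.

As $m+1-j\ge(m+2)/2$, the variance of (A.3) is at most
$$\frac{80(m+1)}{m(m+2)(m+3)}\le\frac{80}{m^2}.$$
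Together with (A.1), this closes the induction. ∎

## Appendix B. Clustered Measurements

Here $\lesssim$ and $O(\cdot)$ hide fixed powers of $k$. In B.1 and B.2 we consider a $k$-clustered measurement on $N\ge1$ copies of $\mathbb C^D$.

Normalise each effect to a state $\phi=\bigotimes_C\phi_C$, with expectation $\langle\cdot\rangle$ and marginals $\phi_a,\phi_{ab}$. Let $\mathbb E_0$ denote the average over outcomes for the input $\tau_D^{\otimes N}$. Completeness of the measurement reads
$$\mathbb E_0\phi=\tau_D^{\otimes N}.\tag{B.1}$$

Write $a\sim b$ if $a$ and $b$ belong to the same cluster, allowing $a=b$. Let $V$ be the swap operator, and define
$$w=V-\frac1D,\qquad g_a=\phi_a-\tau_D,\qquad G=\sum_ag_a,\qquad A=\sum_a\phi_a,$$
$$Q=\mathrm{Tr}AG^2,\qquad W=\sum_{a\ne b}\langle w_{ab}\rangle .$$
For $a\not\sim b$ we have $\langle w_{ab}\rangle=\mathrm{Tr}g_ag_b$. Hence
$$W=\mathrm{Tr}G^2+\sum_{a\sim b}\big(1_{a\ne b}\langle w_{ab}\rangle-\mathrm{Tr}g_ag_b\big).\tag{B.2}$$

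### B.1. Moment Bounds

We show that
$$\mathbb E_0\mathrm{Tr}G^2\lesssim N,\qquad\mathbb E_0\big(Q+\mathrm{Tr}|G|^3+W^2\big)\lesssim F^2.\tag{B.3}$$
The partial traces of $w$ vanish. By (B.1), $W$ has mean zero, and so do
$$\Phi_3=\sum\langle w_{ab}w_{ac}\rangle,\qquad\Phi_4=\sum\langle w_{ab}w_{cd}\rangle,$$
where both sums run over distinct indices.

*Second order.* The sum in (B.2) is $O(N)$, so $\mathbb E_0\mathrm{Tr}G^2\lesssim N$. It follows that
$$\mathrm{Tr}A^2=\sum_{a,b}\mathrm{Tr}\phi_a\phi_b=\mathrm{Tr}G^2+N^2/D$$
has mean $O(F^2)$.

*Third order.* Put $G_a=\sum_{b\not\sim a}g_b$ and $Q'=\sum_a\mathrm{Tr}\phi_aG_a^2$. Since $\|G-G_a\|\le k$, we have $Q\lesssim Q'+N$. Terms with $a,b,c$ in three different clusters agree in $Q'$ and $\Phi_3$. The others are of three kinds.

1. All indices lie in one cluster. These terms contribute $O(N)$.
2. Exactly one of $b,c$ lies in the cluster of $a$. Summing over the other produces $G_a$ acting on copy $a$. By Cauchy–Schwarz the total is $O(\sqrt{NQ'})$.
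3. We have $b\sim c\not\sim a$. In $Q'$, use Cauchy–Schwarz and $g_b^2\le\phi_b+D^{-2}$. In $\Phi_3$, use $\langle w_{ab}w_{ac}\rangle=\langle V_{ab}V_{ac}\rangle+O(1/D)$ and
$$|\langle V_{ab}V_{ac}\rangle|=\big|\mathrm{Tr}[\phi_{bc}(1\otimes\phi_a^{1/2})V(\phi_a^{1/2}\otimes1)]\big|\le(\mathrm{Tr}\phi_a\phi_b\,\mathrm{Tr}\phi_a\phi_c)^{1/2}.$$
Both totals are $O(\mathrm{Tr}A^2)$.

Thus $\mathbb E_0Q'\lesssim F^2+(N\,\mathbb E_0Q')^{1/2}$, so $Q'$ and $Q$ have mean $O(F^2)$. Since $G=A-N/D$ with $A\ge0$, we also have $\mathrm{Tr}|G|^3\le Q+(N/D)\mathrm{Tr}G^2$, which has mean $O(F^2)$.

*Fourth order.* We have
$$W^2-\Phi_4=\sum_{a\ne b,\ c\ne d}\big(\langle w_{ab}\rangle\langle w_{cd}\rangle-1_{\rm distinct}\langle w_{ab}w_{cd}\rangle\big).$$
A term vanishes unless some cluster meets both pairs. Up to symmetry, four cases remain.

1. All four indices lie in one cluster. The total is $O(N)$.
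2. Exactly three lie in one cluster. Summing over the fourth gives $O(\sqrt{NQ'})$, as above.
3. We have $a\sim c$, with $b$ and $d$ in two further clusters. The term is $\mathcal B(g_b,g_d)$, where
$$\mathcal B(Y,Y')=\mathrm{Tr}[(\phi_a\otimes\phi_c-1_{a\ne c}\phi_{ac})(Y\otimes Y')].$$
For Hermitian arguments, $|\mathcal B(Y,Y')|\le\mathrm{Tr}\phi_aY^2+\mathrm{Tr}\phi_cY'^2$. Summing over all $b,d\not\sim a$ gives $\mathcal B(G_a,G_a)$, with total $O(Q')$. The terms with $b\sim d$ must be removed again, and they total $O(\mathrm{Tr}A^2)$.
4. We have $a\sim c$ and $b\sim d$ in two different clusters. The products of expectations total $O(\mathrm{Tr}A^2)$, because $\langle w_{ab}\rangle^2\le\mathrm{Tr}\phi_a\phi_b+D^{-2}$. For the rest, write $w=\sum_iO_i\otimes O_i$ in an orthonormal basis of traceless Hermitian matrices. Define real symmetric matrices $(H_C)_{ij}=\sum_{a\ne c\in C}\mathrm{Tr}[\phi_{ac}(O_i\otimes O_j)]$. The remaining contribution is
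$$-\sum_{C\ne C'}\mathrm{Tr}H_CH_{C'}\le\sum_C\|H_C\|_2^2\lesssim N,$$
since $\|H_C\|_2^2$ is a sum of at most $|C|^4$ expectation values of $w\otimes w$.

Taking the mean gives $\mathbb E_0W^2\lesssim F^2$, which completes (B.3).

### B.2. One Random Component

Let $\psi$ be a Haar-random pure state and $0<\delta\le1$. We show that the outcome distributions for $\tau_D^{\otimes N}$ and $\mathbb E_\psi[\tau_D+\delta(\psi-\tau_D)]^{\otimes N}$ have total variation distance
$$O(\delta^2F+\delta^3F^2).\tag{B.4}$$
We may assume $\delta\le1/(16k)$, since otherwise the claim is trivial.

With $Y=D\psi-1$, the likelihood ratio of an outcome is
$$\Lambda=\mathbb E_\psi\prod_C(1+x_C),\qquad x_C=\mathrm{Tr}[\phi_C(1+\delta Y)^{\otimes|C|}]-1\ge-k\delta .$$
The distance equals $\mathbb E_0(1-\Lambda)_+$. Outcomes with $\delta\|G\|>1/2$ contribute at most $8\delta^3\mathbb E_0\mathrm{Tr}|G|^3\lesssim\delta^3F^2$. From now on fix an outcome with $\delta\|G\|\le1/2$.

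*Change of measure.* Put $\Theta=1+\delta G$. For a uniform unit vector $v$, let $q$ be the law of the projector onto $\Theta^{1/2}v$. This is the direction of a complex Gaussian vector with covariance $\Theta$. By data processing, its relative entropy to the Haar measure is at most
$$\mathrm{Tr}(\Theta-1-\ln\Theta)\le\tfrac12\delta^2\mathrm{Tr}G^2+\delta^3\mathrm{Tr}|G|^3 .$$
For $x\ge-k\delta$ we have $\ln(1+x)\ge x-x^2/2-(k\delta)^3$. Jensen's inequality now gives
$$\ln\Lambda\ge\sum_C\mathbb E_q\big(x_C-\tfrac12x_C^2\big)-\tfrac12\delta^2\mathrm{Tr}G^2-O\big(\delta^3(N+\mathrm{Tr}|G|^3)\big).\tag{B.5}$$

Let $t=\delta\langle v|G|v\rangle$ and $t'=\delta^2\langle v|G^2|v\rangle$. Then $|t|\le1/2$, and since $\mathrm{Tr}G=0$,
$$\mathbb Et=0,\quad\mathbb Et^2=\frac{\delta^2\mathrm{Tr}G^2}{D(D+1)}\le\frac1{4D},\quad\mathbb Et'=\frac{\delta^2\mathrm{Tr}G^2}D,\quad\mathbb Ett'=\frac{\delta^3\mathrm{Tr}G^3}{D(D+1)} .$$
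The moments of $q$ are
$$\mathbb E_q(D\psi)^{\otimes j}=(\Theta^{1/2})^{\otimes j}\,\mathbb E\big[(Dvv^\dagger)^{\otimes j}(1+t)^{-j}\big]\,(\Theta^{1/2})^{\otimes j}.\tag{B.6}$$
We expand the sum in (B.5) in powers of $Y$.

*Degree one.* These terms sum to
$$\delta D\,\mathbb E_q\mathrm{Tr}G\psi=D\,\mathbb E\frac{t+t'}{1+t}\ge D\,\mathbb E(t-2t^2+t'-tt')\ge\Big(1-\frac3D\Big)\delta^2\mathrm{Tr}G^2 .$$

*Degree at least three.* Since $\mathbb E(Dvv^\dagger)^{\otimes j}\le j!$, the operator (B.6) is at most $3^jj!$. Hence $\|\mathbb E_qY^{\otimes j}\|\le4^jj!$. The terms of degree $j$ in $\mathbb E_qx_C$, and those in $\mathbb E_qx_C^2$, total at most $(8k\delta)^j$ in modulus. Summing over $j\ge3$ and over clusters gives $O(\delta^3N)$.

*Degree two.* These terms sum to
$$\frac{\delta^2}2\sum_{a\sim b}\mathrm{Tr}\big[(1_{a\ne b}\phi_{ab}-\phi_a\otimes\phi_b)\,\mathbb E_q(Y\otimes Y)\big].\tag{B.7}$$
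For $j=1,2$ we have $|(1+t)^{-j}-1|\le6|t|$. For any unit vector $u$ we also have $\mathbb E\,D^{2j}|\langle u|v^{\otimes j}\rangle|^4\le(2j)!$. By Cauchy–Schwarz, dropping $(1+t)^{-j}$ from (B.6) changes it by $O(D^{-1/2})$ in norm. Therefore
$$\mathbb E_q(Y\otimes Y)=V(\Theta\otimes\Theta)+\delta^2G\otimes G+O(D^{-1/2}).$$
On expanding $\Theta$, each explicit term other than $V$ is a bounded operator times $\delta G$ acting on one copy, say $a$. Its expectation is $O(\delta(\mathrm{Tr}\phi_aG^2)^{1/2})$. Replacing $\mathbb E_q(Y\otimes Y)$ by $w$ in (B.7) thus costs $O(\delta^3(N+Q)+\delta^2N/\sqrt D)$.

Inserting the three estimates into (B.5) and using (B.2), we find
$$\ln\Lambda\ge\tfrac12\delta^2W-O\Big(\delta^3(N+Q+\mathrm{Tr}|G|^3)+\delta^2(N+\mathrm{Tr}G^2)/\sqrt D\Big).$$
Since $(1-\Lambda)_+\le(-\ln\Lambda)_+$ and $N/\sqrt D\le F$, the bounds (B.3) yield (B.4).

### B.3. Proof of Lemma 2

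Let $\sigma^{(j)}$ be the state (8) with only the first $j$ terms of the sum retained. Fix $\psi_1,\dots,\psi_{j-1}$. Since $\sigma^{(j-1)}\ge\frac\nu2\tau_D$, there is a state $\zeta$, independent of $\psi_j$, such that
$$\sigma^{(j-1)}=\tfrac\nu2\tau_D+(1-\tfrac\nu2)\zeta,\qquad\sigma^{(j)}=\tfrac\nu2\big[\tau_D+\tfrac1r(\psi_j-\tau_D)\big]+(1-\tfrac\nu2)\zeta .$$
Expand the tensor powers according to which copies carry $\zeta$. Inserting $\zeta$ on those copies leaves a $k$-clustered measurement on at most $N$ copies of $\mathbb C^D$. By convexity, (B.4) with $\delta=1/r$ bounds the distance between steps $j-1$ and $j$.

The $r$ steps add up to $O(F/r+F^2/r^2)$. A total variation distance is at most one, so it is $O(F/r)$. ∎

## Appendix C. Gaussian States on a Random Subset of Copies

**Proof of Lemma 3.** We adapt the random paving method [22] to the $2M\times2M$ blocks $\Gamma_{ab}$. The condition $\|\Gamma\|\le1$ gives $\sum_b\|\Gamma_{ab}\|^2\le2M$. Join $a\ne b$ by an edge if $\|\Gamma_{ab}\|>\beta$. This graph has degree at most $\Delta_0=2M/\beta^2$. As clusters we take the connected components of the subgraph induced on $J$.

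*Cluster sizes.* There are at most $N(e\Delta_0)^k$ connected sets of $k+1$ vertices, and $\eta\Delta_0\le e^{-2}$. All clusters therefore have size at most $k$, except with probability $Ne^{-k}$.

*Weak blocks.* Let $B$ be $\Gamma$ with its diagonal blocks and edge blocks set to zero. The norms of the edge blocks in any row sum to at most $2M/\beta$, so $\|B\|\le2+2M/\beta\le4M/\beta$. The part of $\Gamma_J$ between clusters equals that of $B_J$, and has norm at most $2\|B_J\|$. By (9), it suffices to show $\|B_J\|\le10k\beta$.

We use the matrix Chernoff bound [23] in the following form. Independent positive semidefinite $h\times h$ matrices with $\|Y_b\|\le R$ satisfy
$$\Pr\Big(\big\|\textstyle\sum_bY_b\big\|>2\big\|\sum_b\mathbb EY_b\big\|+kR\Big)\le he^{-k}.\tag{C.1}$$

Let $J'$ and $J''$ be independent copies of $J$, and let $B_{J'J''}$ have block rows in $J'$ and block columns in $J''$. The scalar case of (C.1) gives
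$$\sum_{a\in J'}\|B_{ab}\|^2\le4\eta M+k\beta^2\le2k\beta^2$$
for all $b$, except with probability $Ne^{-k}$. This bounds the squared norm of each block column restricted to $J'$. Given such a $J'$, apply (C.1) to the outer products of the columns selected by $J''$. This yields
$$\|B_{J'J''}\|^2\le2\eta\|B\|^2+2k^2\beta^2\le(2k\beta)^2,$$
with total failure probability at most $3MNe^{-k}$.

*Decoupling.* Let $I$ be a uniformly random set of copies. The diagonal blocks of $B$ vanish, so after padding with zeros $B_J=4\,\mathbb E_IB_{J\cap I,\,J\setminus I}$. For fixed $I$, the last matrix is distributed as a submatrix of $B_{J'J''}$. By convexity,
$$\mathbb E(\|B_J\|-8k\beta)_+\le4\,\mathbb E(\|B_{J'J''}\|-2k\beta)_+\le48M^2Ne^{-k}/\beta .$$

By Markov's inequality, $\Gamma$ fails to be good with probability at most $[1+24M^2/(k\beta^2)]Ne^{-k}$. The bracket is bounded by a fixed polynomial in $k$, and $k\ge C_0(M+\ln NL)$. For large enough $C_0$ the probability is at most $1/(200L)$. ∎

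**Proof of Lemma 4.** We first construct a measure-and-prepare channel on a cluster with $m\le kM$ modes. The polynomial $\sum_i\binom{2m}{2i}x^i$ has the $m$ negative roots $-\tan^2[(2l-1)\pi/4m]$, with $l=1,\dots,m$. Hence
$$\sum_i\binom{2m}{2i}x^i=\prod_{l=1}^m(1+\xi_lx),\qquad0<\xi_l\le\binom{2m}2\le\frac1\theta .$$
Let $j$ be a sum of independent Bernoulli variables with means $\theta\xi_l$. Then $\mathbb E\binom ji=\theta^i\binom{2m}{2i}$.

Choose $j$ disjoint pairs of Majorana operators uniformly at random. Measure the corresponding bilinears, and prepare the normalised projector of the outcome. This preserves a Majorana product if it is a union of chosen pairs, and removes it otherwise. On average, a product of degree $2i$ is multiplied by $\mathbb E\binom ji/\binom{2m}{2i}=\theta^i$.

Now split $\Gamma_J=\Gamma^{\rm in}+\Gamma^{\rm out}$ into its parts within and between clusters. Moving $\mathcal N$ onto $\phi_J$ gives the Gaussian state with covariance
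$$(1-\lambda)\Gamma_J=(1-\lambda)\Gamma^{\rm in}+\lambda\Gamma',\qquad\Gamma'=\frac{1-\lambda}\lambda\Gamma^{\rm out},\qquad\|\Gamma'\|\le\theta .$$
This state is obtained by mixing two Gaussian states mode by mode on beam splitters. The first has covariance $\Gamma^{\rm in}$ and is a product over clusters. The second, $\chi$, has covariance $\Gamma'$. Each factor of the first state is even. For observables that are even on every cluster, only those Majorana products of $\chi$ that are even on every cluster therefore contribute.

The matrix $\Gamma'/\theta$ is a valid covariance matrix. Apply the measure-and-prepare channel to each cluster of the corresponding Gaussian state. The output is a mixture of products over clusters. By Wick's theorem, it agrees with $\chi$ on all Majorana products that are even on every cluster.

We may thus substitute this mixture for $\chi$. The beam splitters act within clusters, so the resulting state $\phi'$ is again a mixture of products over clusters. ∎
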